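# Influence Functional for Decoherence in Disordered Wires and Films: The Path Average to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recoil-corrected influence functional for interacting electrons in disordered metals has so far been evaluated by moving the average over diffusive paths into the exponent. In wires, the error of this step does not vanish with increasing dimensionless conductance $g$. In films it decreases only as a power of $1/\ln g$. We perform the path average to all orders, keeping the full quantum noise and the Pauli factor. We prove that it reduces to a local Schrödinger problem, with errors of order $1/g$ for wires and $\ln^3 g/g$ for films, uniformly in the magnetic field. For wires we obtain the Airy formula of Altshuler, Aronov and Khmelnitskii with a universally shifted argument. For films we obtain the magnetoconductance to all orders in $1/\ln g$, including an explicit correction to the Hikami-Larkin-Nagaoka line shape.

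## 1. Introduction

Golubev and Zaikin (GZ) [1] expressed the effect of interactions on a diffusing electron through an influence functional that incorporates the Pauli principle. They inferred that the decoherence rate stays finite at zero temperature, in conflict with Altshuler, Aronov and Khmelnitskii (AAK) [2] and with Aleiner, Altshuler and Gershenson (AAG) [3]. Von Delft (vD) [4] traced the conflict to the treatment of recoil in GZ's Pauli factor and derived an effective action $S$ that retains it. His main result is the decoherence function $F(\tau)=\langle S\rangle$, averaged over random walks of duration $\tau$. It requires no cutoffs and reproduces AAK's decoherence time.

The conductivity, however, is governed by $\langle e^{-S}\rangle$, which vD replaces by $e^{-\langle S\rangle}$. For wires his result is off by up to 20%. Marquardt, von Delft, Smith and Ambegaokar (MDSA) [5] reduced the error to 4% by using closed walks. They also computed the quantum corrections to $F$, including their energy dependence, and recovered the same exponential form diagrammatically [6]. The remaining error does not decrease with the dimensionless conductance $g$. In a sufficiently good conductor it therefore exceeds the quantum corrections themselves, whose relative size is $g^{-1/2}$.

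The other known results each give up something else. AAK performed the path average exactly, but for classical white noise; see Ref. [7] for the time-domain form. In films their method needs a cutoff near the thermal length. The standard result there, the Hikami-Larkin-Nagaoka (HLN) formula [8] with a self-consistent rate, has only logarithmic accuracy [9,10]. AAG kept the quantum noise, but to first order in the interaction, which requires a strong magnetic field. Vavilov and Ambegaokar [11] treated the classical noise exactly and the quantum part to first order. For the screened Coulomb interaction they found the form of the correction but not its coefficient. We know of no calculation that controls the quantum noise and the full path average together.

The present paper supplies one. Its first aim is to prove that vD's action, which is complex and nonlocal in time, can be replaced *inside the exponent* by a local action, with an error of order $1/g$ up to logarithms. Its second aim is to derive the resulting magnetoconductance. The change to relative coordinates that we use is due to AAK, and the constants in the local action are those that already enter MDSA's $F$. The new results are the reduction with its error bounds, and the all-orders formulas that follow from it.

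The main text contains the complete line of argument. It relies on three estimates, which are proved in Appendices A to C.

## 2. Main Results

We set $\hbar=k_B=1$ and consider a wire ($d=1$) or a film ($d=2$) with diffusion constant $D$, density of states per spin $\nu$, and conductivity $\sigma_d=2e^2\nu D$. The dimensionless conductance is $g_d(L)=\sigma_dL^{d-2}/e^2$. Our small parameter is
$$\eta=1/g_d(L_T),\qquad L_T=\sqrt{D/T}.$$
Where $T$ and $D$ are not displayed, times are measured in units of $1/T$ and lengths in units of $L_T$.

Our starting point is the weak localization correction in the influence functional approach [4,5],
$$\sigma_d^{\rm WL}=-\frac{2e^2D}{\pi}\int_{\tau_{\rm el}}^\infty \frac{d\tau\,e^{-\gamma_H\tau}}{(4\pi D\tau)^{d/2}}\;\overline{P_\varepsilon(\tau)},\qquad P_\varepsilon(\tau)=\big\langle e^{i\Phi-S_\varepsilon}\big\rangle. \tag{1}$$
The brackets denote the average over closed Brownian paths $R_t$, $|t|\le\tau/2$. The bar denotes the energy average with weight $-n'(\varepsilon)$, where $n$ is the Fermi function. The rate $\gamma_H\ge0$ describes a magnetic field applied to a wire or parallel to a film.

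A perpendicular field $B_\perp$ in a film produces the phase $\Phi=\Omega\mathcal A/2D$, where $\Omega=4D|eB_\perp|$ and $\mathcal A$ is the directed area of the path. For wires we set $\Omega=0$ and $\tau_{\rm el}=0$.

The action is that of App. B.6.3 of Ref. [4], evaluated on the time-reversed pair $R^F_t=R_t$, $R^B_t=R_{-t}$:
$$S_\varepsilon=-\frac i4\sum_{a,a'=F,B}s_as_{a'}\int dt\,dt'\int (d\omega)(dq)\,e^{iq\cdot(R^a_t-R^{a'}_{t'})-i\omega(t-t')}\,\mathcal L^{aa'},\tag{2a}$$
$$\mathcal L^{aa'}=\mathcal L^K+s_{a'}\,{\rm th}_{-s_{a'}}\,\mathcal L^R+s_a\,{\rm th}_{s_a}\,\mathcal L^A. \tag{2b}$$
Here $s_{F/B}=\pm$, $(d\omega)(dq)=d\omega\,d^dq/(2\pi)^{d+1}$, and
$${\rm th}_\pm=\tanh\frac{\varepsilon\pm\omega}{2T},\qquad \mathcal L^{R/A}=-\frac{Dq^2\mp i\omega}{2\nu Dq^2},\qquad \mathcal L^K=\coth\frac{\omega}{2T}\,(\mathcal L^R-\mathcal L^A).$$
All error bounds below refer to the model defined by Eqs. (1) and (2). The symbols $K$ and $c$ denote positive numerical constants, which may change from line to line. We assume throughout that $\eta$ is below a fixed numerical constant.

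**(I) Local reduction.** Define
$$P^{\rm loc}_\varepsilon(\tau)=(4\pi\tau)^{d/2}\langle 0|e^{-\tau\mathcal H_\varepsilon}|0\rangle,\qquad \mathcal H_\varepsilon=-\nabla^2+\frac{\Omega^2r^2}{16}+V_\varepsilon(r),\tag{3}$$
where $|0\rangle$ is the position eigenstate at the origin. The potential is
$$d=1:\qquad V_\varepsilon=\eta\,(|r|-\ell_\varepsilon),\qquad \ell_\varepsilon=\sqrt{\tfrac2\pi}\Big[{\rm Re}\,\zeta\big(\tfrac12,\tfrac12+\tfrac{i\varepsilon}{2\pi}\big)-\zeta(\tfrac12)\Big],\tag{4a}$$
$$d=2:\qquad V_\varepsilon=\frac{\eta}{2\pi}\ln\frac{r^2}{\ell_\varepsilon^2},\qquad \ell_\varepsilon^2=\frac{2e^{-2\gamma_E}}{\cosh(\varepsilon/2)},\tag{4b}$$
with $\zeta(p,x)$ the Hurwitz function and $\gamma_E$ Euler's constant. Let $\gamma_*=\eta^{2/3}$ for $d=1$ and $\gamma_*=\eta\ln(1/\eta)$ for $d=2$. Then, for all $\tau$, $\varepsilon$ and $\Omega$,
$$|P_\varepsilon|+P^{\rm loc}_\varepsilon\le Ke^{-c\gamma_*\tau},\tag{5a}$$
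$$|P_\varepsilon-P_\varepsilon^{\rm loc}|\le K(1+\varepsilon^2)\,\eta\sqrt\tau\,e^{-c\gamma_*\tau},\tag{5b}$$
$$|P_\varepsilon-P_\varepsilon^{\rm loc}|\le K(1+\varepsilon^2)^2\,\eta\ln^2(2+\tau)\qquad(d=2).\tag{5c}$$

**(II) Wires.** Let $\tau_N=(\sigma_1/e^2T\sqrt D)^{2/3}$, $L_N=\sqrt{D\tau_N}$, $g=g_1(L_N)=T\tau_N$ and $z=\gamma_H\tau_N$. For all $z\ge0$,
$$\sigma_1^{\rm WL}=\frac{e^2L_N}{\pi}\left[\frac{\rm Ai}{{\rm Ai}'}\!\left(z-\frac{|\zeta(1/2)|}{\sqrt{2\pi g}}\right)+O\!\left(\frac1{g(1+z)}\right)\right].\tag{6}$$

**(III) Films.** Let $g=g_2$ and $\lambda=T/2\pi g$. Uniformly in $\Omega$, $\gamma_H$ and $\tau_{\rm el}$,
$$\sigma_2^{\rm WL}=-\frac{2e^2D}{\pi}\int_{\tau_{\rm el}}^\infty\! d\tau\,e^{-\gamma_H\tau}\,{\rm B}\big(1+\tfrac{\lambda\tau}2,1+\tfrac{\lambda\tau}2\big)\,\langle0|e^{-\tau\mathcal H}|0\rangle+O\Big(\frac{e^2\ln^3g}{g}\Big),\tag{7a}$$
$$\mathcal H=-D\nabla^2+\frac{\Omega^2r^2}{16D}+\lambda\ln\frac{e^{2\gamma_E}Tr^2}{4D},\tag{7b}$$
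where B is Euler's Beta function.

To expand this result, let $\gamma_0$ be the usual self-consistent rate, $\gamma_0=\lambda\Lambda$ with $\Lambda=\ln(T/\gamma_0)\sim\ln g$, and put $a=\gamma_0/\Omega$. Set $\gamma_H=0$ and omit terms that vanish as $\tau_{\rm el}\to0$. For every fixed $N$, uniformly in $\Omega$,
$$-\frac{2\pi^2}{e^2}\sigma_2^{\rm WL}=\ln\frac{e^{-\gamma_E}}{\Omega\tau_{\rm el}}-\psi\big(\tfrac12+a\big)+\sum_{m=1}^N\frac{c_m(a)}{\Lambda^m}+O(\Lambda^{-N-1}).\tag{8}$$
The first two terms are the HLN formula. The coefficients $c_m$ are given in Eq. (24). With $h_n=\sum_{j=1}^n1/j$, the first is
$$c_1(a)=-a\sum_{n=0}^\infty\left[\frac{1+\gamma_E+\ln a+h_n}{(n+a+\frac12)^2}-\frac{2\psi'(n+1)}{n+a+\frac12}\right].\tag{9}$$
At zero field,
$$c_1(\infty)=1,\qquad c_2(\infty)=1-\frac{\pi^2}{24}.\tag{10}$$

## 3. Effective Action for a Single Closed Path

We first simplify Eq. (2) without averaging over paths. Put $j_q(\omega)=\int dt\,e^{iq\cdot R_t-i\omega t}$. The corresponding quantity for the backward path is $j_q(-\omega)$. Substitute $\omega\to-\omega$ in the $BB$ and $FB$ terms, which interchanges $\mathcal L^R\leftrightarrow\mathcal L^A$ and ${\rm th}_+\leftrightarrow{\rm th}_-$. The real part of $\mathcal L^R$ then cancels, and the integrand of Eq. (2a) becomes
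$$(\mathcal L^R-\mathcal L^A)\Big[\big(2\coth\tfrac\omega2+{\rm th}_--{\rm th}_+\big)|j_q(\omega)|^2-2\big(\coth\tfrac\omega2+{\rm th}_-\big)j_q(-\omega)j_q^*(\omega)\Big].$$
Since $j_{-q}(\omega)=j_q^*(-\omega)$, the momentum integral of $|j_q(\omega)|^2/q^2$ is even in $\omega$. Both terms can therefore be given the same weight:
$$S_\varepsilon=2\eta\int(d\omega)(dq)\,\frac{f_\varepsilon(\omega)}{q^2}\,[j_q(\omega)-j_q(-\omega)]\,j_q^*(\omega),\qquad f_\varepsilon=\frac\omega2\Big[\coth\frac\omega2+\tanh\frac{\varepsilon-\omega}2\Big].\tag{11}$$

The Fourier transform of $1/q^2$ is, up to a constant that cancels, $G(r)=-|r|/2$ for $d=1$ and $G(r)=-(\ln r^2)/4\pi$ for $d=2$. The transforms of $\coth(\omega/2)$ and $\tanh(\omega/2)$ are $-i\coth\pi u$ and $-i/\sinh\pi u$. Hence
$$S_\varepsilon=2\eta\int dt\,dt'\,k_\varepsilon(t-t')\,\big[G(R_t-R_{t'})-G(R_{-t}-R_{t'})\big],\tag{12}$$
$$k_\varepsilon(u)=\frac12\,\partial_u\,\frac{\cosh\pi u-e^{-i\varepsilon u}}{\sinh\pi u}.\tag{13}$$
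The two terms in Eq. (12) are the self-energy and vertex contributions.

We need two properties of this action. First, its memory is short. We have $k_0=(\pi/4)\,{\rm sech}^2(\pi u/2)$ and $k_\varepsilon-k_0=\frac12\partial_u[\phi\,u/\sinh\pi u]$. Here $\phi=(1-e^{-i\varepsilon u})/u$ satisfies $|\phi|\le|\varepsilon|$ and $|\phi'|\le\varepsilon^2/2$. Thus
$$\int du\,k_\varepsilon(u)=1,\qquad |k_\varepsilon(u)|\le K(1+\varepsilon^2)e^{-2|u|}.\tag{14}$$

Second, its real part is smallest at the Fermi energy. Symmetrizing Eq. (11) under $q\to-q$ gives
$${\rm Re}\,S_\varepsilon=\eta\int(d\omega)(dq)\,\frac{w_\varepsilon(\omega)}{q^2}\,|j_q(\omega)-j_q(-\omega)|^2,\qquad w_\varepsilon=\frac\omega2\coth\frac\omega2\;\frac{1+\cosh\varepsilon}{\cosh\omega+\cosh\varepsilon},$$
where $w_\varepsilon$ is the even part of $f_\varepsilon$. It increases with $|\varepsilon|$, and $S_0\equiv S_{\varepsilon=0}$ is real. For every path, therefore,
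$${\rm Re}\,S_\varepsilon\ge S_0\ge0.\tag{15}$$

## 4. Reduction to a Local Problem

Let $R(I)$ be the displacement of the path during a time interval $I$. The path average is Gaussian, with
$$\langle R_i(I)R_j(J)\rangle=2\delta_{ij}\big(|I\cap J|-|I||J|/\tau\big).\tag{16}$$
Sorting the pairs of times in Eq. (12) by their difference $u$, we obtain
$$S_\varepsilon=2\eta\int du\,k_\varepsilon(u)\,\big(A_u^{\rm self}-A_u^{\rm vert}\big),\tag{17}$$
$$A_u^{\rm self}=\int_0^{\tau-|u|}\!dv\,G(\alpha_v^u),\qquad A_u^{\rm vert}=\int_0^{\tau-|u|}\!dv\,G(\beta_v^u).$$
Here $\alpha_v^u$ is the displacement over the interval of length $|u|$ that starts at $v-\tau/2$. Similarly, $\beta_v^u$ is the displacement over the interval of length $v$ centered at $-u/2$. Both integrals are set to zero for $|u|\ge\tau$.

We write $\rho_v=\beta_v^0=R_{v/2}-R_{-v/2}$. By Eq. (16), $\rho$ is a Brownian bridge on $[0,\tau]$, and $\beta^u$ has the same distribution as $\rho$ on $[0,\tau-|u|]$.

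The self-energy term is a sum of many nearly independent pieces, so it should be close to its mean. The vertex term fluctuates strongly, but should depend only weakly on $u$. This suggests the local action
$$S^{\rm loc}_\varepsilon=2\eta\,(\tau G_\varepsilon-A_0^{\rm vert})=\int_0^\tau dv\,V_\varepsilon(\rho_v),\qquad G_\varepsilon=\int du\,k_\varepsilon(u)\,\mathcal G(|u|).\tag{18}$$
The function $\mathcal G(s)$ is the mean of $G$ for a Gaussian displacement of variance $2s$ per component. It equals $-\sqrt{s/\pi}$ for $d=1$ and $-(\ln4s-\gamma_E)/4\pi$ for $d=2$.

To evaluate $G_\varepsilon$, we integrate by parts and expand $1/\sinh\pi u$ in exponentials:
$$M_\varepsilon(p)\equiv\int du\,k_\varepsilon|u|^p=p\int_0^\infty\! du\,u^{p-1}\frac{\cos\varepsilon u-e^{-\pi u}}{\sinh\pi u}=\frac{2\Gamma(1+p)}{(2\pi)^p}\Big[{\rm Re}\,\zeta\big(p,\tfrac12+\tfrac{i\varepsilon}{2\pi}\big)-\zeta(p)\Big].\tag{19}$$
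The last form follows for $p>1$ and extends analytically to $p>-1$. Setting $p=1/2$ gives Eq. (4a). Using $\partial_p\zeta(0,x)=\ln[\Gamma(x)/\sqrt{2\pi}]$ and $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$, we find $M_\varepsilon'(0)=-\gamma_E-\ln[2\cosh(\varepsilon/2)]$, which gives Eq. (4b). In both dimensions,
$$G_\varepsilon-G_0=\int_0^\infty du\,[-\mathcal G'(u)]\,\frac{1-\cos\varepsilon u}{\sinh\pi u}\ge0.\tag{20}$$

The local action can be averaged exactly by AAK's change of variables. The midpoint $X_v=(R_{v/2}+R_{-v/2})/2$ has free Brownian increments, of variance $dv/2$ per component, which are independent of $\rho$. Since $\rho_0=\rho_\tau=0$, an integration by parts gives $\mathcal A=\int_0^\tau\rho_v\times dX_v$. Averaging over $X$ therefore replaces $e^{i\Phi}$ by $e^{-W}$, with
$$W=\frac{\Omega^2}{16}\int_0^\tau dv\,\rho_v^2.$$
The Feynman-Kac formula then gives $\langle e^{i\Phi-S^{\rm loc}_\varepsilon}\rangle=P^{\rm loc}_\varepsilon$, as defined in Eq. (3).

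It remains to justify the replacement. Let $\|\cdot\|$ denote the root mean square over paths. Appendices A and B prove, respectively,
$$\|S_\varepsilon-S_\varepsilon^{\rm loc}\|\le K(1+\varepsilon^2)\,\eta\sqrt\tau,\tag{21a}$$
$$\|e^{-{\rm Re}\,S_\varepsilon}\|+\|e^{-S_\varepsilon^{\rm loc}}\|\le Ke^{-c\gamma_*\tau}.\tag{21b}$$
The second estimate gives Eq. (5a). Together with the Cauchy-Schwarz inequality and
$$|e^{-S}-e^{-S'}|\le|S-S'|\,(e^{-{\rm Re}\,S}+e^{-{\rm Re}\,S'}),$$
the two estimates give Eq. (5b). Note that $S$ itself is never assumed to be small. The sharper bound (5c) is proved in Appendix C.

As a check, the first cumulant $\overline{\langle S^{\rm loc}\rangle}$ can be evaluated from the formulas in the next two sections. It equals
$$\frac{\sqrt\pi}4\Big(\frac\tau{\tau_N}\Big)^{3/2}\Big[1-\frac{2^{3/2}|\zeta(1/2)|}{\pi\sqrt{T\tau}}\Big]\quad(d=1),\qquad \lambda\tau\,[\ln T\tau-1+\gamma_E]\quad(d=2),$$
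in agreement with Eqs. (12a) and (12b) of MDSA.

## 5. Magnetoconductance of Wires

For wires, $\tau_N=g=\eta^{-2/3}$ and $L_N=\eta^{-1/3}$. Inserting $\overline{\cos\varepsilon u}=\pi u/\sinh\pi u$ into Eq. (19) gives
$$\overline{M_\varepsilon(p)}=\frac{2\Gamma(1+p)}{(2\pi)^p}\,(p-1)\,\zeta(p),\qquad \bar\ell\equiv\overline{\ell_\varepsilon}=\frac{|\zeta(1/2)|}{\sqrt{2\pi}}.$$

The energy enters $P^{\rm loc}_\varepsilon$ only through the factor $e^{\eta\tau\ell_\varepsilon}$. By Eqs. (14) and (20), $\ell_\varepsilon$ has finite thermal variance and $\ell_\varepsilon\le\ell_0$. Taylor's theorem thus gives
$$\big|\overline{e^{\eta\tau\ell_\varepsilon}}-e^{\eta\tau\bar\ell}\big|\le K\eta^2\tau^2e^{\eta\tau\ell_0}.$$
By Eq. (5a), replacing $\ell_\varepsilon$ by $\bar\ell$ changes $\overline{P^{\rm loc}}$ by at most $K\eta^2\tau^2e^{-c\gamma_*\tau}$. Since $\eta=\gamma_*^{3/2}$, this is bounded by an expression of the form (5b). The total error in Eq. (1) is therefore at most
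$$Ke^2\int_0^\infty d\tau\,\eta\,e^{-(c\gamma_*+\gamma_H)\tau}\le \frac{Ke^2L_N}{g(1+z)}.$$

What remains is the resolvent of AAK's linear potential. Matching the two decaying Airy solutions at the origin gives
$$\langle0|(-\partial_r^2+\eta|r|+\gamma)^{-1}|0\rangle=-\frac{L_N}{2}\,\frac{{\rm Ai}(\gamma\tau_N)}{{\rm Ai}'(\gamma\tau_N)}.$$
Setting $\gamma=\gamma_H-\eta\bar\ell$ proves Eq. (6).

The function ${\rm Ai}/{\rm Ai}'$ has unit slope at the origin, and $L_N/\sqrt g=L_T$. At zero field we obtain, with rounded coefficients,
$$\sigma_1^{\rm WL}=-\frac{e^2}{\pi}\big[1.372\,L_N+0.583\,L_T+O(L_N/g)\big].\tag{22}$$
For comparison, vD's $e^{-F}$ gives $1.108\,L_N$ for the bracket, and MDSA's gives $1.322\,L_N+0.495\,L_T$. Thus the higher cumulants change the coefficient of the quantum correction as well as that of the leading term.

## 6. Magnetoconductance of Films

For films, the energy enters $P^{\rm loc}_\varepsilon$ through the factor
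$$[2\cosh(\varepsilon/2)]^{-\lambda\tau}=[n(1-n)]^{\lambda\tau/2}.$$
Under the thermal weight, $n$ is uniformly distributed on $(0,1)$, so the average of this factor is the Beta function in Eq. (7a).

To bound the error, choose $\tau_*=K/\eta$ such that $e^{-c\gamma_*\tau_*}\le\eta$. Use Eq. (5b) for $\tau<1$, Eq. (5c) for $1<\tau<\tau_*$, and Eq. (5a) for $\tau>\tau_*$. Integration with $d\tau/\tau$ gives $O(\eta)$, $O(\eta\ln^3\frac1\eta)$ and $O(\eta)$, respectively. This proves Eq. (7).

For the expansion (8), we measure times in units of $1/\gamma_0$ and lengths in units of $\sqrt{D/\gamma_0}$. With $x=\gamma_0\tau$,
$$S^{\rm loc}_\varepsilon=x+\frac{xU}{\Lambda},\qquad U=\frac1x\int_0^xdv\,\ln\frac{e^{2\gamma_E}\rho_v^2}{4}+\ln\Big(2\cosh\frac\varepsilon2\Big).\tag{23}$$
We expand $e^{-xU/\Lambda}$ under the integral $\int(dx/x)\,e^{-x}\,\overline{\langle e^{-W}\cdots\rangle}$. Mehler's formula gives $\langle e^{-W}\rangle=(y/2)/\sinh(y/2)$, with $y=x/a$, so the zeroth order is the HLN formula. The higher orders are
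$$c_m(a)=\frac{(-1)^m}{m!}\int_0^\infty dx\,x^{m-1}e^{-x}\,\overline{\langle e^{-W}U^m\rangle}.\tag{24}$$

The Taylor remainder is at most $|xU/\Lambda|^{N+1}(1+e^{-xU/\Lambda})$, and $e^{-W}\le1$. By Minkowski's inequality, the $m$th absolute moment of $U$ is at most $K_m(1+|\ln x|)^m$. Moreover, $-2xU/\Lambda\le(8\pi/\Lambda)\int_0^xG(\rho_v)\,dv$, so Eq. (B.1) gives $\langle e^{-2xU/\Lambda}\rangle\le K$. The Cauchy-Schwarz inequality now bounds the integrated remainder by $K_N\Lambda^{-N-1}$, uniformly in $\Omega$. The error in Eq. (7) is smaller than every power of $1/\Lambda$, so Eq. (8) follows.

We next compute $c_1$. With the normalized weight $e^{-W}$, the variable $\rho_v^2$ is exponentially distributed with mean
$$\frac{4a\,(1-e^{-v/a})(1-e^{-(x-v)/a})}{1-e^{-y}}.$$
Also, $\overline{\ln[2\cosh(\varepsilon/2)]}=1$. The weighted mean of $U$ is therefore
$$U_1=1+\gamma_E+\ln a-\ln(1-e^{-y})-\frac2y\sum_{j=1}^\infty\frac{1-e^{-jy}}{j^2},\tag{25}$$
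and
$$c_1=-a\int_0^\infty dy\,\frac{y\,e^{-(a+1/2)y}}{1-e^{-y}}\,U_1.$$
To integrate, we use the expansions
$$-\frac{\ln(1-\xi)}{1-\xi}=\sum_{n\ge0} h_n\xi^n,\qquad \sum_{j\ge1}\frac{1-\xi^j}{j^2(1-\xi)}=\sum_{n\ge0}\psi'(n+1)\,\xi^n,\qquad \xi=e^{-y}.$$
This yields Eq. (9). For small $y$ we have $U_1=\ln x-1+\gamma_E-y^2/72+O(y^4)$, which gives
$$c_1(a)=1+\frac5{72a^2}+O(a^{-4}).\tag{26}$$

At zero field, $\overline{\langle U^2\rangle}$ is the sum of three terms.

(i) The squared mean contributes $\int_0^\infty dx\,xe^{-x}(\ln x-1+\gamma_E)^2=\psi'(2)=\pi^2/6-1$.

(ii) The variance over energies is that of $\frac12\ln[n(1-n)]$, namely $1-\pi^2/12$.

(iii) By Eq. (A.2), the variance over paths is $2\int_{0<s<t<1}ds\,dt\,{\rm Li}_2(r^2)$, with $r^2=s(1-t)/[t(1-s)]$. The part of this triangle where $r^2\le w$ has area $w(w-1-\ln w)/(1-w)^2$. An integration by parts turns the variance into
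$$\frac{\pi^2}6+2\int_0^1dw\,\frac{(w-1-\ln w)\ln(1-w)}{(1-w)^2}=\frac{\pi^2}6-2\sum_{m\ge2}\frac1{m(m-1)^2}=2-\frac{\pi^2}6 .$$

Half the sum of the three terms is $1-\pi^2/24$, which proves Eq. (10). Exponentiating the energy-averaged $F$ retains only term (i), and gives $0.322$ in place of $0.589$.

The correction $c_1$ cannot be absorbed into a single decoherence rate. The intercept of the logarithmic high-field magnetoconductance is shifted by $c_1(\infty)-c_1(0)=1$. The low-field parabola is instead multiplied by $1-5/(3\Lambda)$, by Eq. (26). To first order in $1/\Lambda$, HLN fits to these two features therefore return
$$\gamma_\varphi^{\rm intercept}=\frac{T}{2\pi g}\,(\Lambda-1),\qquad \gamma_\varphi^{\rm curvature}=\frac{T}{2\pi g}\Big(\Lambda+\frac56\Big).\tag{27}$$
For $g=100$ one has $\Lambda\simeq4.9$, and the two rates differ by almost 40% of $\gamma_0$.

## 7. Discussion and Summary

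We have evaluated the recoil-corrected influence functional for wires and films without moving the path average into the exponent. Up to errors of order $1/g$ and logarithms, quantum noise and Pauli blocking enter only through the length $\ell_\varepsilon$ in a local potential. In wires this shifts the argument of AAK's Airy function. In films it determines the magnetoconductance to every order in $1/\ln g$. No temperature-independent rate appears in these results.

The argument relies on the short memory time of the kernel (13). It does not apply to the slowly relaxing density fluctuations that arise for short-range interactions [12].

We have taken the action (2) as given. It uses time-reversed pairs of paths, the unitary limit of the interaction, and a single energy $\varepsilon$ in all Pauli factors. We have not rederived or bounded these approximations. In App. C.4 of Ref. [4], the error of using a fixed energy and paths of equal duration is estimated as $1/T\tau$. At $\tau\sim\tau_\varphi$ this equals our error up to logarithms, so a further improvement would have to address the functional itself. Our error bounds are asymptotic in $g$, and we have not computed the constants in them.

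## Appendix A. Size of the Nonlocal Remainder

Put $s(v)=v(1-v/\tau)$ and $m=\min(|u|,\tau)$. A displacement over a time $v$ has variance $2s(v)$ per component. Subtracting Eq. (18) from Eq. (17) gives
$$S_\varepsilon-S_\varepsilon^{\rm loc}=2\eta\int du\,k_\varepsilon(u)\,(\delta_1+\delta_2+\delta_3),\tag{A.1}$$
with
$$\delta_1=A_u^{\rm self}-\langle A_u^{\rm self}\rangle,\qquad \delta_2=\int_0^{\tau-m}dv\,[G(\rho_v)-G(\beta_v^u)],$$
$$\delta_3=\int_{\tau-m}^\tau dv\,[G(\rho_v)-\mathcal G(|u|)]+(\tau-m)\,[\mathcal G(s(m))-\mathcal G(|u|)].$$
For $|u|\ge\tau$, only the first term of $\delta_3$ is present.

We use two standard facts about centered isotropic Gaussian vectors $\alpha,\alpha'$ with correlation coefficient $r$. First, if their variances are equal and $f$ is even, the Hermite expansion of $f$ has no linear term, so
$$|{\rm Cov}(f(\alpha),f(\alpha'))|\le r^2\,{\rm Var}\,f.$$
Second, in two dimensions the Laguerre expansion $\ln x=-\gamma_E-\sum_{j\ge1}L_j(x)/j$ gives
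$${\rm Cov}(\ln\alpha^2,\ln\alpha'^2)=\sum_{j\ge1}\frac{r^{2j}}{j^2}={\rm Li}_2(r^2).\tag{A.2}$$

### A.1. Self-Energy Term

By scaling, ${\rm Var}\,G(\alpha_v^u)\le K|u|^{2-d}$. The pairs $(v,v')$ whose intervals overlap have measure at most $2|u|(\tau-|u|)$. For all other pairs, Eq. (16) gives $r=-|u|/(\tau-|u|)$. Therefore
$$\|\delta_1\|^2\le\big[2|u|(\tau-|u|)+u^2\big]\,{\rm Var}\,G(\alpha_v^u)\le K\tau|u|^{3-d}.\tag{A.3}$$

### A.2. Vertex Term

Let $\Delta_v=G(\rho_v)-G(\beta_v^u)$. If $v'-v\ge|u|$, both intervals of length $v$ lie inside both intervals of length $v'$. By Eq. (16), the four pairs of displacements then have the same joint distribution. Their contributions cancel, and $\langle\Delta_v\Delta_{v'}\rangle=0$. Hence
$$\|\delta_2\|^2\le2|u|\int_0^{\tau-|u|}dv\,\|\Delta_v\|^2.$$

The correlation coefficient of $\rho_v$ and $\beta_v^u$ obeys $1-r\le|u|/2s(v)$. For $d=1$ this gives $\|\Delta_v\|^2\le\frac14\|\rho_v-\beta_v^u\|^2\le|u|/2$. For $d=2$, Eq. (A.2) and $1-r^{2j}\le2j(1-r)$ give
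$$\|\Delta_v\|^2\le K\sum_{j\ge1}j^{-2}\min\big(1,\,j|u|/s(v)\big).$$
The $v$-integral of the minimum is at most $K\min[\tau,\,j|u|\ln(2+\tau/|u|)]$. Splitting the sum at $j=\tau/|u|$, we obtain
$$\|\delta_2\|\le|u|\sqrt\tau\quad(d=1),\qquad \|\delta_2\|\le K|u|\ln(2+\tau/|u|)\quad(d=2).\tag{A.4}$$

### A.3. End Points

In the first term of $\delta_3$ we have $s(v)\le|u|$. The norm of the integrand is thus at most $K\sqrt{|u|}$ for $d=1$, and at most $K[1+\ln(|u|/s(v))]$ for $d=2$. The second term is at most $m^{3/2}$ for $d=1$, and at most $(\tau-m)|\ln(1-m/\tau)|\le m$ for $d=2$. Integration gives
$$\|\delta_3\|\le Km\sqrt{|u|}\quad(d=1),\qquad \|\delta_3\|\le Km\,[1+\ln(|u|/m)]\quad(d=2).\tag{A.5}$$

In its range of $u$, each of the three norms is at most $K\sqrt\tau\,|u|^{(3-d)/2}$. Equations (14) and (A.1) now give Eq. (21a).

## Appendix B. Decay at Long Times

### B.1. Local Action

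We first show that, for small $\kappa>0$ and $0\le t\le\tau$,
$$\Big\langle\exp\Big[\kappa\int_0^tdv\,G(\rho_v)\Big]\Big\rangle\le2e^{-c\gamma(\kappa)t},\tag{B.1}$$
where $\gamma(\kappa)=\kappa^{2/3}$ for $d=1$ and $\gamma(\kappa)=\kappa\ln(1/\kappa)$ for $d=2$.

Cut $[0,t]$ into blocks of length $b$ and one shorter remainder, and condition on $\rho$ at the ends of the blocks. The blocks are then independent. In a block of length $b'\le b$, the vector $\rho_v$ is Gaussian with some mean and variance $2s$ per component, where $s=v(1-v/b')$. We will use
$$\frac1{b'}\int_0^{b'}\frac{dv}{\sqrt s}=\frac\pi{\sqrt{b'}},\qquad e^{\kappa\int_0^{b'}G(\rho_v)dv}\le\frac1{b'}\int_0^{b'}dv\,e^{\kappa b'G(\rho_v)},$$
the second relation being Jensen's inequality.

For $d=1$, the density of $\rho_v$ is at most $(4\pi s)^{-1/2}$. A full block therefore contributes at most $2\sqrt\pi/(\kappa b^{3/2})$. Choose $b$ to make this $1/2$. The remainder contributes at most 1, since $G\le0$. The total is at most $2\cdot2^{-t/b}$.

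For $d=2$, choose $b=2\pi/\kappa$, so that $e^{\kappa b'G}=|\rho_v|^{-b'/b}$. The average of $|\rho_v|^{-1}$ is largest when the mean vanishes, where it equals $\sqrt{\pi/4s}$. By concavity, a block contributes at most $(\pi^3/4b')^{b'/2b}$. Since $(b/b')^{b'/2b}<2$, the total is at most $2(\pi^3/4b)^{t/2b}$. This proves Eq. (B.1).

Taking $\kappa=4\eta$ and using Eq. (20), we obtain $\langle e^{-2S^{\rm loc}_\varepsilon}\rangle\le Ke^{K\eta\tau-c\gamma_*\tau}$. Because $\gamma_*/\eta\to\infty$ as $\eta\to0$, the term $K\eta\tau$ can be absorbed by decreasing $c$.

### B.2. Full Action

By Eq. (15), it suffices to treat $\varepsilon=0$, where $k_0$ is a probability density. In both dimensions, $-G(r)\le|r|/2$. The Cauchy-Schwarz inequality therefore gives
$$\langle e^{-2S_0}\rangle^2\le\langle e^{4\eta Q}\rangle\,\Big\langle e^{8\eta\int du\,k_0A_u^{\rm vert}}\Big\rangle,\qquad Q=\int_{-\tau}^\tau du\,k_0(u)\int_0^{\tau-|u|}dv\,|\alpha_v^u|.$$

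For the first factor, write $R(I)=\sqrt2\int_I(\xi-\xi_{\rm av})\,dt$, where $\xi$ is unit white noise and $\xi_{\rm av}$ is its time average. Each time lies in the interval of $\alpha_v^u$ for a set of $v$ of measure at most $|u|$. A change $\delta\xi$ thus changes $Q$ by at most
$$K\int dt\,|\delta\xi|\le K\sqrt\tau\,\Big(\int dt\,|\delta\xi|^2\Big)^{1/2}.$$
A function $Q$ of Gaussian noise with Lipschitz constant $l$ satisfies $\langle e^{\theta Q}\rangle\le e^{\theta\langle Q\rangle+\theta^2l^2/2}$ [13]. Since $\langle Q\rangle\le K\tau$, the first factor is at most $e^{K\eta\tau}$.

For the second factor, we use Hölder's inequality with the weights $k_0(u)\,du$. Since $\beta^u$ is distributed like $\rho$, Eq. (B.1) applies to each $u$:
$$\ln\Big\langle e^{8\eta\int du\,k_0A_u^{\rm vert}}\Big\rangle\le\int du\,k_0\ln\big\langle e^{8\eta A_u^{\rm vert}}\big\rangle\le\int du\,k_0\,[\ln2-c\gamma_*(\tau-|u|)]\le K-c\gamma_*\tau.$$
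Combining the two factors completes the proof of Eq. (21b).

## Appendix C. Sharper Estimate for Films

Here we prove Eq. (5c). For $\tau\le1$ it follows from Eq. (5b), and for $\tau\ge\tau_*=K/\eta$ from Eq. (5a). We may therefore assume $\tau\ge1$ and $\eta\tau\le K$. We write $L=\ln(2+\tau)$.

### C.1. Smoothing the Logarithm

Let $\mathcal N=\int_0^\tau dv\,\ln(1+\rho_v^{-2})$. For a Gaussian vector of variance $2s$ per component, the average of $\ln(1+\rho^{-2})$ is largest when its mean vanishes. It then equals
$$\mu(s)=\int_0^\infty dx\,e^{-x}\ln\Big(1+\frac1{4sx}\Big).$$
This function is decreasing. It is at most $K\ln(2/s)$ for $s\le1$, and at most $Ks^{-1}\ln(2+s)$ for $s\ge1$. Hence, along any Brownian bridge of duration at most $\tau$ and with arbitrary end points, the integral of $\ln(1+\rho^{-2})$ has mean at most $4\int_0^\tau\mu(s)\,ds\le KL^2$. Ordering the two times in $\mathcal N^2$ and using the Markov property gives
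$$\|\mathcal N\|\le KL^2.\tag{C.1}$$

Now define
$$\tilde S=S^{\rm loc}_\varepsilon+\frac{\eta\mathcal N}{2\pi}=2\eta\tau G_\varepsilon+\frac\eta{2\pi}\int_0^\tau dv\,\ln(1+\rho_v^2).$$
By Eq. (20) and $\eta\tau\le K$, we have $\tilde S\ge-K$ for every path. Replacing $S_\varepsilon^{\rm loc}$ by $\tilde S$ changes $P^{\rm loc}_\varepsilon$ by at most $\eta\|\mathcal N\|\,\|e^{-S^{\rm loc}_\varepsilon}\|\le K\eta L^2$.

### C.2. Expansion About the Smoothed Action

Put $Y=e^{i\Phi-\tilde S}$, so that $|Y|\le K$. Both ${\rm Re}\,S_\varepsilon$ and $\tilde S$ are bounded below by $-K$. Taylor's theorem, Eq. (21a) and Eq. (C.1) therefore give
$$\big|P_\varepsilon-\langle Y\rangle+\langle Y(S_\varepsilon-\tilde S)\rangle\big|\le K\|S_\varepsilon-\tilde S\|^2\le K(1+\varepsilon^2)^2\eta .$$

Into the linear term we insert Eq. (A.1). By Eqs. (A.4), (A.5) and (C.1), the contributions of $\delta_2$, $\delta_3$ and $\mathcal N$ are at most $K(1+\varepsilon^2)\eta L^2$. The same holds for $\delta_1$ when $|u|>\tau/4$, since Eq. (A.3) then gives $\|\delta_1\|\le K|u|$.

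For $|u|\le\tau/4$ we have $\langle Y\delta_1\rangle=\int_0^{\tau-|u|}dv\,{\rm Cov}(Y,G(\alpha_v^u))$. It thus suffices to prove
$$|{\rm Cov}(Y,G(\alpha))|\le K(1+|u|)\,L^2/\tau\tag{C.2}$$
for the displacement $\alpha=R(J)$ over any interval $J$ of length $|u|\le\tau/4$. We treat weak and strong fields separately.

### C.3. Weak Fields

Suppose $\Omega\tau\le32L$. By Eq. (16), we can write $R=R^0+h\alpha$, with $R^0$ independent of $\alpha$. The scalar function $h$ has increments
$$h(I)=\frac{|I\cap J|}{|J|}-\frac{|I\setminus J|}{\tau-|J|},\qquad |h(I)|\le1.$$
Let $\varphi(\alpha)$ be the average of $Y$ over $R^0$. Since $Y$ is invariant under $R\to-R$, the function $\varphi$ is even. Its Hermite expansion has no linear term, and $\alpha$ has variance at most $2|u|$ per component. Therefore
$${\rm Var}\,\varphi\le2u^2\sum_{ij}\|\partial_i\partial_j\varphi\|^2\le2u^2\sum_{ij}\|\partial_i\partial_jY\|^2,$$
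where $\partial_i=\partial/\partial\alpha_i$ at fixed $R^0$.

The path $h\alpha$ encloses no area, so $\Phi$ is affine in $\alpha$. Its gradient has modulus $(\Omega/2)|\oint R\,dh|$. As $\oint|dh|=2$, this gradient is a Gaussian vector of variance at most $K\Omega^2\tau$. For the action, the inequality $(1+\rho^2)^{-1}\le\ln(1+\rho^{-2})$ gives
$$|\partial\tilde S|^2\le K\eta^2\tau\mathcal N\le K\eta\mathcal N,\qquad |\partial^2\tilde S|\le K\eta\mathcal N.$$
Hence
$$\|\partial^2Y\|\le K(\Omega^2\tau+\eta L^2)\le KL^2/\tau.$$
Finally, ${\rm Cov}(Y,G(\alpha))={\rm Cov}(\varphi(\alpha),G(\alpha))$ and ${\rm Var}\,G(\alpha)\le K$. The Cauchy-Schwarz inequality gives Eq. (C.2).

### C.4. Strong Fields

Suppose $\Omega\tau>32L$. The displacement $\alpha$ is determined by $\rho$ and by the increments $dX_v$ with $v\in\{2|t|:t\in J\}$. This set is an interval of length at most $\tau/2$. Its complement in $[0,\tau]$ contains an interval $I'$ of length $\tau/4$.

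Averaging over the increments of $X$ on $I'$ leaves the covariance unchanged. It replaces $Y$ by a variable $Y'$ with
$$|Y'|\le K\exp\Big(-\frac{\Omega^2}{16}\int_{I'}dv\,\rho_v^2\Big).$$
Condition on $\rho$ at the ends of $I'$. The Gaussian average of this exponential is largest when both end values vanish. Mehler's formula then gives
$$\|Y'\|^2\le K\,\frac{\Omega\tau/8}{\sinh(\Omega\tau/8)}\le Ke^{-\Omega\tau/16}\le\frac K{\tau^2}.$$
Thus $|{\rm Cov}(Y,G(\alpha))|\le K/\tau$. This establishes Eq. (C.2) for all fields and completes the proof of Eq. (5c).
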